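# Residual Finiteness Growth of Free Solvable Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a free solvable group of finite rank at least $2$ and derived length $d\ge3$. We prove that its residual finiteness growth is $\exp(n^{\Theta(d)})$. More precisely, up to logarithmic factors, the logarithm of this function lies between $n^{(d-1)/12}$ and $n^{d-2}$. The same bounds hold for iterated wreath products of free abelian groups and for all finitely generated rigid solvable groups.

In particular, the growth is superpolynomial for $d\ge3$ and superexponential for $d\ge13$. The lower bound rests on a structure theorem for abelian groups of automorphisms of finite commutative rings.

As applications, we obtain corresponding bounds for the divisibility function and the residual girth, and we estimate the length of the shortest laws of finite solvable groups of bounded derived length.

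## Introduction

Let $G$ be a residually finite group with a fixed finite generating set, and let $|g|$ denote word length. For $n\in\mathbb N$ let $\mathrm{RF}_G(n)$ be the least integer such that each $g\ne1$ with $|g|\le n$ survives in a quotient of $G$ of order at most $\mathrm{RF}_G(n)$. This function, introduced by Bou-Rabee [2], is the *residual finiteness growth* of $G$. Let $F$ be free of finite rank $r\ge2$, and let $S_{r,d}=F/F^{(d)}$ be the free solvable group of derived length $d$. By Gruenberg [11], $S_{r,d}$ is residually finite. We ask how large its finite quotients have to be.

Put $\alpha(d)=d/12$ for odd $d$ and $\alpha(d)=(d-1)/12$ for even $d$. Our main result says that for $G=S_{r,d}$ with $d\ge3$ there is a constant $C$ such that, for all large $n$,

$$
\frac{n^{\alpha(d)}}{(\log n)^C}\;\le\;\log \mathrm{RF}_G(n)\;\le\; n^{d-2}(\log n)^C. \tag{A}
$$

So the growth is the exponential of a power of $n$, and that power is determined up to an absolute constant factor. We do not determine it exactly. We prove (A) for all finitely generated rigid groups of derived length $d$. This class also contains $\mathbb Z\wr(\mathbb Z\wr(\cdots\wr\mathbb Z))$.

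Finitely generated linear groups have polynomially bounded growth [4]. This covers $d\le2$, but $S_{r,d}$ is not linear for $d\ge3$. For the solvable groups treated so far, see the survey [8] and the recent work [9] on minimax groups. Ferov and Pengitore [10] use the Magnus embedding to bound the conjugacy separability growth of free metabelian groups. Following that embedding directly down the derived series costs one exponential at each step, so it gives only a tower of exponentials for $\mathrm{RF}_G$. Superpolynomial growth is known for certain branch groups [5] and for groups constructed for the purpose [6, 12, 21]. To our knowledge, no superpolynomial lower bound was known for any free solvable group.

The lower bound in (A) comes from group rings. We construct a nonzero element $u\in\mathbb ZS_{r,d-1}$ which annihilates every module of order at most $2^N$, and whose terms can be visited by a path of length

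$$
\|u\|\le N^{1/\alpha(d)}(\log N)^C \tag{B}
$$

for large $N$. The construction descends the derived series two steps at a time. Each descent divides $N$ by roughly a parameter $L$, at a cost of about $L^6$ in length. The key point is that these costs add instead of multiplying. To achieve this we show that if an abelian group acts on a commutative ring of order $2^N$, then its group of squares has a subgroup of index $2^{O(N\log N/L)}$ which is negligible in a precise sense.

It follows that the least index $\mathrm D_G(n)$ of arbitrary subgroups needed to detect the elements of length at most $n$ grows polynomially, with degree comparable to $d$:

$$
\frac{n^{\alpha(d)}}{(\log n)^C}\;\le\;\mathrm D_G(n)\;\le\; n^{d-1}(\log n)^C. \tag{C}
$$

Section 1 contains four lemmas on finite commutative rings, and Section 2 deduces the theorem on abelian groups of automorphisms.

In Section 3 we recall rigid groups. In Section 4 we construct the annihilators (B).

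In Section 5 we construct finite quotients by a random procedure and prove (A).

Section 6 derives (C) and bounds the residual girth. Section 7 treats laws of finite solvable groups.

## 1. Finite Commutative Rings

In this section we collect the ring-theoretic tools. Rings have a unit element, and logarithms are taken to base $2$.

**Notation 1.1.** Let $N\ge2$ and $L\ge1$ be integers, and put $q=\lfloor\log N\rfloor+1$, so that $2^q>N$. Let $R$ be a commutative ring of order at most $2^N$, with nilradical $\mathfrak n$. We regard both the elements and the automorphisms of $R$ as operators in $\operatorname{End}_{\mathbb Z}(R)$.

For an automorphism $b$ of $R$, let $I(b)$ be the ideal generated by all $b(x)-x$ with $x\in R$. We put
$$I_m(b)=I(b)\cap I(b^2)\cap\dots\cap I(b^m).$$

**Reminder 1.2.** A *point* of $R$ is a ring homomorphism $R\to\overline{\mathbb F}_p$ for some prime $p$. The ring $R$ is a product of local rings. A factor with residue field $\mathbb F_{p^f}$ carries $f$ points, which differ by automorphisms of $\overline{\mathbb F}_p$. So there are at most $N$ points, and $\mathfrak n$ is the intersection of their kernels.

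If the orbit of a point $\chi$ under $b$ has at most $m$ elements, then $\chi\circ b^s=\chi$ for some $1\le s\le m$. Hence $\chi(I_m(b))=0$.

The next lemma is a version for rings of Timmesfeld's replacement theorem [19]. Its proof is the measuring argument of Chermak and Delgado [7].

**Lemma 1.3.** *Let $T$ be a commutative ring of endomorphisms of a finite abelian group $V$. There is an ideal $K$ of $T$ with*
$$K^2=0\qquad\text{and}\qquad |T/K|\le|V|$$
*which is normalized by every automorphism of $V$ that normalizes $T$.*

*Proof.* For an ideal $K$ put $V^K=\{v\in V\mid Kv=0\}$ and $\mu(K)=|K|\,|V^K|$. We have $V^{K+K'}=V^K\cap V^{K'}$ and $V^{K\cap K'}\supseteq V^K+V^{K'}$. Therefore
$$\mu(K)\mu(K')\le\mu(K+K')\,\mu(K\cap K').$$
So the ideals that maximize $\mu$ are closed under intersection. Let $K$ be the least of them. It has the stated invariance, and $\mu(K)\ge\mu(T)=|T|$ gives $|T/K|\le|V|$.

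Put $W=V^K$ and let $v\in V$. The ideal $K'=\{x\in K\mid xv\in W\}$ satisfies $|K/K'|=|(Kv+W)/W|$. It annihilates $Kv+W$, because $K'Kv=KK'v\subseteq KW=0$. Hence $\mu(K')\ge\mu(K)$, which forces $K'=K$. Thus $KV\subseteq W$, and so $K^2=0$. ∎

**Lemma 1.4.** *There is an ideal $J\subseteq\mathfrak n$, invariant under $\operatorname{Aut}R$, with $J^{4L}=0$ and $\log|\mathfrak n/J|\le2qN/L$.*

*Proof.* Let $J$ be any invariant nilpotent ideal, and let $m$ be least with $J^m=0$. For some $a\in\{0,3,\dots,3L-3\}$ the module $V=J^a/J^{a+3}$ satisfies $\log|V|\le N/L$. Apply 1.3 to the image of $R$ in $\operatorname{End}(V)$, and let $J'$ consist of the elements of $J$ that map into $K$. Then $J'$ is an invariant ideal with
$$\log|J/J'|\le N/L\qquad\text{and}\qquad (J')^2J^a\subseteq J^{a+3}.$$
By induction, $(J')^{a+2i}\subseteq (J')^{2i}J^a\subseteq J^{a+3i}$ for all $i\ge0$.

Let $m'$ be least with $(J')^{m'}=0$. If $m>a$, then
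$$m'\le a+2\lceil(m-a)/3\rceil\le\tfrac23m+\tfrac43L.$$
If $m\le a$, the same bound follows from $m'\le m$. In both cases $m'-4L\le\frac23(m-4L)$.

Start with $J=\mathfrak n$, for which $m\le N$, and repeat the construction $2q$ times. As $(2/3)^{2q}N<1$, the resulting ideal has the required properties. ∎

**Lemma 1.5.** *If an ideal $J$ of $R$ is generated by elements of square zero, then $J^q=0$.*

*Proof.* If $y^2=0$ and $U$ is a finite module, then $yU$ lies in the kernel of $y$ on $U$, so $|yU|^2\le|U|$. A product of $q$ elements of square zero therefore generates an ideal of order at most $2^{N/2^q}<2$. ∎

The last lemma extends Dedekind's theorem on the linear independence of automorphisms to rings with nilpotent elements.

**Lemma 1.6.** *Let $J$ be an ideal of $R$ with $J^\tau=0$. Let $\delta_0,\dots,\delta_m$ be integral linear combinations of automorphisms that are congruent to the identity modulo $J$. Let $b\in\operatorname{Aut}R$, $y\in R$ and $z\in I_m(b)$. Then in $\operatorname{End}_{\mathbb Z}(R)$*
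$$y\sum_{s=0}^m\delta_sb^s=0\quad\Longrightarrow\quad yz^{2m\tau}\delta_m=0.$$

*Proof.* The group $\operatorname{End}_{\mathbb Z}(R)$ is a module over $E=R\otimes_{\mathbb Z}R$ by $((x\otimes x')f)(v)=xf(x'v)$. For an automorphism $\gamma$, let $\varepsilon_\gamma:E\to R$ be the surjective ring homomorphism $x\otimes x'\mapsto x\gamma(x')$. Then $\xi\gamma=\varepsilon_\gamma(\xi)\gamma$ for all $\xi\in E$.

Put $\Gamma_s=\ker\varepsilon_{b^s}$. If $\beta$ is congruent to the identity modulo $J$, then $\varepsilon_{\beta b^s}(\Gamma_s)\subseteq J$. So $\Gamma_s^\tau$ annihilates $\delta_sb^s$. With $\Pi=\prod_{s<m}\Gamma_s$, the operator
$$f=y\delta_mb^m=-\sum_{s<m}y\delta_sb^s$$
is annihilated by $\Gamma_m^\tau$ and by $\Pi^\tau$, hence by $(\Pi+\Gamma_m)^{2\tau}$.

For $s<m$ we have $1\otimes x-b^s(x)\otimes1\in\Gamma_s$, and $\varepsilon_{b^m}$ maps this element to $b^m(x)-b^s(x)$. So $\varepsilon_{b^m}(\Gamma_s)$ contains $I(b^{m-s})$, and in particular $z$. It follows that $z^m\otimes1\in\Pi+\Gamma_m$. Thus $z^{2m\tau}f=0$, and we cancel $b^m$ on the right. ∎

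## 2. Abelian Groups of Ring Automorphisms

We retain 1.1. In this section $H$ is a group acting on $R$ by automorphisms, and $B$ is an abelian normal subgroup of $H$. We write $B^2$ for the subgroup of squares in $B$.

**Definition 2.1.** Put
$$k=q+2,\qquad M=kL,\qquad e=8k^3L^2.$$
An element $\beta\in B$ is *negligible* if $z^e(\beta-1)^k=0$ in $\operatorname{End}_{\mathbb Z}(R)$ for all $b\in B$ and all $z\in I_M(b)$.

We first treat automorphisms that are close to the identity.

**Proposition 2.2.** *Let $B_1\le B$ be normal in $H$. Assume that its elements are congruent to the identity modulo an ideal $J_1$ with $J_1^{4qL}=0$. Then $B_1$ has a subgroup $B_0$, normal in $H$, which consists of negligible elements and satisfies $\log|B_1/B_0|\le2N/L$.*

*Proof.* Let $T$ and $T_1$ be the subrings of $\operatorname{End}_{\mathbb Z}(R)$ generated by $B$ and by $B_1$. They are commutative. Let $K\subseteq T$ be given by 1.3. For an ideal $X$ of $T_1$ put
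$$\sigma(X)=\log|(TX+K)/K|,\qquad \Phi(X)=\log|T_1/X|+\frac2L\,\sigma(X).$$
Since $T(X\cap X')+K\subseteq(TX+K)\cap(TX'+K)$, we have
$$\Phi(X+X')+\Phi(X\cap X')\le\Phi(X)+\Phi(X').$$
So there is a least ideal $X$ minimizing $\Phi$, and $H$ normalizes it. Moreover $\log|T_1/X|\le\Phi(T_1)\le2N/L$.

Let $B_0$ be the kernel of $B_1\to(T_1/X)^\times$. It is normal in $H$ and has the required index. It remains to show that $z^eX^k=0$ for any given $b\in B$ and $z\in I_M(b)$.

Define ideals $X_i\subseteq X$ of $T_1$ as follows. Put $X_0=0$, and let $X_{i+1}$ be the set of all coefficients $\delta_L$ occurring in relations
$$\sum_{s=0}^L\delta_sb^s\in TX_i+K,\qquad \delta_0,\dots,\delta_L\in X. \tag{2.1}$$
Multiplying by a power of $b$, we see that the last nonzero coefficient of any such relation lies in $X_{i+1}$.

We claim that $X_{q+1}=X$. Put $\Delta_i=\sigma(X)-\sigma(X_i)$. Let each $\delta_s$ run through a transversal of $X_{i+1}$ in $X$. The resulting sums $\sum_s\delta_sb^s$ lie in $TX$, and by the last remark they are pairwise incongruent modulo $TX_i+K$. Hence
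$$L\log|X/X_{i+1}|\le\Delta_i.$$
On the other hand, $\Phi(X)\le\Phi(X_{i+1})$ means that
$$2\Delta_{i+1}\le L\log|X/X_{i+1}|.$$
So $\Delta_{i+1}\le\Delta_i/2$. As $\Delta_0\le N$, we get $\Delta_q<1$. Thus $|X/X_{q+1}|<2$, which proves the claim.

Now put $\tau=4qL$. We show by induction that
$$z^{2M\tau i}X_i^{\,i+1}=0\qquad(0\le i\le q+1).$$
This is clear for $i=0$. Assume it for some $i\le q$. Take $i+2$ elements of $X_{i+1}$ and multiply corresponding sums (2.1). The product has the form $\sum_{s\le m}\delta_sb^s$ with $m=(i+2)L\le M$ and $\delta_s\in T_1$, where $\delta_m$ is the product of the chosen elements. Since $K^2=0$, it lies in
$$(TX_i+K)^{i+2}\subseteq X_i^{\,i+1}T,$$
so $z^{2M\tau i}$ annihilates it from the left. By 1.6, $z^{2M\tau(i+1)}\delta_m=0$. This completes the induction.

For $i=q+1$ we obtain $z^eX^k=0$, because $2M\tau(q+1)\le e$. ∎

**Theorem 2.3.** *There is a subgroup $B_0\le B^2$, normal in $H$, which consists of negligible elements and satisfies*
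$$\log|B^2/B_0|\le5kN/L.$$

*Proof.* Let $J$ be given by 1.4. Call a local factor of $R$ *thin* if it becomes a field modulo $J$. By 1.2, all points of one local factor have $B$-orbits of the same size. Write $R=R_0\times R_1\times R_2$, where

- $R_0$ collects the thin factors whose points have $B$-orbits of size at most $L$;
- $R_1$ collects the other thin factors;
- $R_2$ collects the factors that are not thin.

This decomposition is $H$-invariant.

Let $b\in B$ and $z\in I_M(b)$. By 1.2, the component of $z$ in $R_0$ is nilpotent. So it lies in $JR_0$, and the component of $z^e$ vanishes. Negligibility can therefore be tested on $R_1\times R_2$, and we may assume $R_0=0$. We write a bar for reduction modulo $J$.

The ring $\bar R_1$ is reduced, so its automorphisms are determined by their action on its points. These points form at most $N/L$ orbits under $B$. On each orbit the abelian group $B$ induces a regular permutation group, of order at most $N$. Hence the image of $B$ in $\operatorname{Aut}\bar R_1$ has order at most $2^{qN/L}$.

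Each local factor of $\bar R_2$ has a nonzero maximal ideal, which is at least as large as the residue field. So $|\bar R_2|\le|\mathfrak n/J|^2\le2^{4qN/L}$. Let $T'$ be the ring of endomorphisms of $\bar R_2$ generated by $B$, and let $K'\subseteq T'$ be given by 1.3. The kernel $B'$ of
$$B\longrightarrow\operatorname{Aut}\bar R_1\times(T'/K')^\times$$
is normal in $H$, and $\log|B/B'|\le5qN/L$.

Let $\gamma\in B'$ and put $\partial=\gamma-1$ on $\bar R$. Then $\partial^2=0$, so $\gamma^2=1+2\partial$. The multiplicativity of $\gamma$ and of $\gamma^2$ gives
$$\partial(x^2)=2x\,\partial x+(\partial x)^2,\qquad 2\partial(x^2)=4x\,\partial x+4(\partial x)^2.$$
Hence $2(\partial x)^2=0$, and $(\gamma^2x-x)^2=0$ for all $x\in\bar R$.

Let $B_1$ be the group of squares in $B'$, and let $J_1$ be the sum of the ideals $I(\beta)$ for $\beta\in B_1$. By 1.5 applied to $\bar R$, we have $J_1^q\subseteq J$, so $J_1^{4qL}=0$. Thus 2.2 applies to $B_1$ and yields $B_0$. Since $|B^2/B_1|\le|B/B'|$, we conclude that $\log|B^2/B_0|\le(5q+2)N/L\le5kN/L$. ∎

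## 3. Rigid Groups

Here we recall the class of groups to which our arguments apply. It was introduced by Romanovskii, see [16]. The facts below are known, and we include the short proofs that we need.

**Definition 3.1.** A group $G$ is *$d$-rigid* if there are surjections
$$G=G_d\to G_{d-1}\to\dots\to G_0=1$$
such that each kernel $A_j=\ker(G_j\to G_{j-1})$ is abelian, nontrivial, and torsion-free as a module over the ring $\mathbb ZG_{j-1}$.

We write ${}^ha$ for the conjugation action of $h\in G_{j-1}$ on $a\in A_j$. For $u=\sum c_hh$ we put $u*a=\prod({}^ha)^{c_h}$. So torsion-freeness means that $u*a\ne1$ whenever $u\ne0$ and $a\ne1$.

**Remark 3.2.** Each $A_j$ is a torsion-free abelian group, so $\mathbb ZA_j$ is a domain. For $j<d$ the ring $\mathbb ZG_j$ is a domain too, as it has a nonzero torsion-free module. The derived length of a $d$-rigid group is $d$, see [16].

**Example 3.3.** By the theorem of Magnus [14], $F^{(j)}/F^{(j+1)}$ embeds as a module into $(\mathbb ZS_{r,j})^r$. The group $S_{r,j}$ has a finite normal series with torsion-free abelian factors. So it is left-orderable, and its integral group ring is a domain. Hence $S_{r,d}$ is $d$-rigid for $r\ge2$.

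For the same reason, the iterated wreath product $W_d$ is $d$-rigid, where $W_0=1$ and $W_j=\mathbb Z^{r_j}\wr W_{j-1}$ with $r_j\ge1$.

**Lemma 3.4.** *Let $G$ be finitely generated and $d$-rigid, and let $0\le j<d$. For some $m$ there is an injective map $\pi_j:G_{j+1}\to(\mathbb ZG_j)^m$ such that*
$$\pi_j(gh)=\pi_j(g)+\bar g\,\pi_j(h),$$
*where $\bar g$ is the image of $g$ in $G_j$.*

*Proof.* If the integral group ring of an amenable group is a domain, it satisfies both Ore conditions [17]. So $\mathbb ZG_j$ has a skew field of fractions $Q$, and $A_{j+1}$ embeds into $U=Q\otimes_{\mathbb ZG_j}A_{j+1}$. As $Q$ is flat,
$$H^2(G_j,U)=\operatorname{Ext}^2_Q(Q\otimes_{\mathbb ZG_j}\mathbb Z,U)=0.$$
Hence the inclusion $A_{j+1}\to U$ extends to a cocycle $G_{j+1}\to U$.

The values of this cocycle lie in a finitely generated $\mathbb ZG_j$-submodule of $U$. Choosing coordinates and multiplying on the right by a common denominator embeds that submodule into a free module of finite rank. Finally we append the coordinate $g\mapsto\bar g-1$. The resulting cocycle vanishes only at $1$, so it is injective. ∎

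For free solvable groups one may simply take the Fox derivatives for $\pi_j$.

## 4. Short Annihilators in Group Rings

From now on, $G$ is a finitely generated $d$-rigid group with $d\ge3$. Lengths in $G_j$ refer to the image of the generating set, and we fix elements $1\ne a_j\in A_j$. Implied constants depend only on these data. The symbol $\tilde O$ also hides a fixed power of $\log N$ in this section, and of $\log n$ afterwards.

**Definition 4.1.** For $u\in\mathbb ZG_j$ let $\|u\|$ be the minimum of
$$m+\sum_{i=1}^m|g_{i-1}^{-1}g_i|$$
over all expressions $u=\sum_{i=1}^m\pm g_i$, where $g_0=1$. Let $\lambda_j(N)$ be the infimum of $\|u\|$ over all nonzero $u\in\mathbb ZG_j$ that annihilate every $G_j$-module of order at most $2^N$.

**Remark 4.2.** We shall use three estimates.

(a) For $u\in\mathbb ZG_{j-1}$ and $a\in A_j$ we have $|u*a|\le2|a|\,\|u\|$. Indeed, if $w_i$ is a shortest word for $g_{i-1}^{-1}g_i$, then
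$$u*a=w_1a^{\pm1}\cdots w_ma^{\pm1}(w_1\cdots w_m)^{-1}.$$

(b) If $P$ is a polynomial of degree less than $m$ with coefficients in $\{0,\pm1\}$, then $\|P(g)\|\le m(1+|g|)$.

(c) If $v$ is a signed sum of $m$ group elements of length at most $l$, then $\|vu\|\le2m(l+\|u\|)$. For each summand of $v$, we walk to it, follow the path of $u$, and return the same way.

The following is the classical pigeonhole construction of polynomials with small coefficients and prescribed zeros, compare Bloch and Pólya [1].

**Lemma 4.3.** *For each $h\ge1$ there is a nonzero $P_h\in\mathbb Z[t]$ with coefficients in $\{0,\pm1\}$ and degree $O(h^2\log 2h)$ which is divisible by $(t-1)^h$ and by each $t^s-1$ with $1\le s\le h$.*

*Proof.* To a subset $E\subseteq\{0,\dots,m-1\}$ attach the numbers $\sum_{i\in E}\binom il$ for $0\le l<h$. Attach also the number of elements of $E$ in each residue class modulo each $s\le h$. There are at most $(m+1)^{2h^2}$ possible lists, which is less than $2^m$ for some $m=O(h^2\log2h)$. Choose $E\ne E'$ with equal lists, and put $P_h=\sum_{i\in E}t^i-\sum_{i\in E'}t^i$. ∎

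**Remark 4.4.** Let $2\le j\le d$, and put $a=a_j$ and $b=a_{j-1}$. Let $V$ be a $G_j$-module of order at most $2^N$. Let $T$ be the image of $\mathbb ZA_j$ in $\operatorname{End}(V)$, let $K$ be given by 1.3, and put $R=T/K$. Then $|R|\le2^N$. The group $G_{j-1}$ acts on $R$ by conjugation, and the natural map $\rho:\mathbb ZA_j\to R$ is equivariant.

Put $g_h=P_h(b)*a\in A_j$. This element does not depend on $V$. It is nontrivial because $b$ has infinite order, and $|g_h|=O(h^2\log2h)$ by 4.2.

For each $s\le h$ the polynomial $t^s-1$ divides $P_h$, so $g_h={}^{b^s}y\cdot y^{-1}$ for some $y\in A_j$. Then $\rho(g_h)-1=(b^s\rho(y)-\rho(y))\rho(y)^{-1}\in I(b^s)$. Therefore
$$\rho(g_h)-1\in I_h(b).$$

**Proposition 4.5.** *For $2\le j\le d$ we have $\lambda_j(N)=\tilde O(N^4)$.*

*Proof.* We use the notation of 4.4. The ring $R$ has at most $N$ points, so $\rho(g_N)-1$ is nilpotent by 1.2. Then $g_N-1$ is nilpotent on $V$, and $(g_N-1)^NV=0$ since $|V|\le2^N$. So $u=P_N(g_N)$ annihilates $V$. It is nonzero because $g_N$ has infinite order, and $\|u\|=\tilde O(N^4)$ by 4.2(b). ∎

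**Proposition 4.6.** *Let $4\le j\le d$ and $1\le L\le N$. With $k$ as in 2.1, put $N'=\lceil5kN/L\rceil$. Then*
$$\lambda_j(N)=\tilde O\big(\lambda_{j-2}(N')+L^6\big).$$

*Proof.* Let $u'\in\mathbb ZG_{j-2}$ realize $\lambda_{j-2}(N')$. Take $M$ and $e$ from 2.1, take $a$, $b$ and $g=g_M$ from 4.4, and write $P_k=\sum c_it^i$. Define
$$\beta=u'*b^2\in A_{j-1},\qquad v=\sum_ic_i\cdot{}^{\beta^i}a\in\mathbb ZA_j,\qquad u=v^2P_{2e}(g)\in\mathbb ZA_j.$$
Here $v$ is a sum in the group ring of $A_j$.

By rigidity $\beta\ne1$, so $\beta$ has infinite order. By rigidity again, the elements ${}^{\beta^i}a$ are pairwise distinct, so $v\ne0$. Also $P_{2e}(g)\ne0$. Hence $u\ne0$ by 3.2.

Let $V$ be a $G_j$-module of order at most $2^N$, with $K$, $R$ and $\rho$ as in 4.4. Apply 2.3 with $H=G_{j-1}$ and $B=A_{j-1}$. The quotient $B^2/B_0$ is a $G_{j-2}$-module of order at most $2^{N'}$, so $u'$ annihilates it. Thus $\beta\in B_0$, and $\beta$ is negligible.

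By 4.4, $z=\rho(g)-1$ lies in $I_M(b)$. Moreover
$$\rho(v)=P_k(\beta)\big(\rho(a)\big)\in(\beta-1)^k(R).$$
Therefore $z^e\rho(v)=0$. This means that $(g-1)^ev$ acts on $V$ as an element of $K$, so its square annihilates $V$. As $u$ is a multiple of that square, $uV=0$.

It remains to estimate $\|u\|$. We have $|g|=\tilde O(L^2)$ and $e=\tilde O(L^2)$, so $\|P_{2e}(g)\|=\tilde O(L^6)$ by 4.2(b). By 4.2(a), $|\beta|=O(\|u'\|)$. Since $k=O(\log N)$, the element $v^2$ is a signed sum of $\tilde O(1)$ group elements, each of length $\tilde O(\|u'\|)$. We conclude by 4.2(c). ∎

**Theorem 4.7.** *For $2\le j\le d$ we have $\lambda_j(N)=\tilde O\big(N^{1/\alpha(j+1)}\big)$.*

*Proof.* For $j=2,3$ this is 4.5, as $\alpha(3)=\alpha(4)=1/4$.

Let $j\ge4$, and put $\alpha=\alpha(j+1)$ and $\alpha'=\alpha(j-1)=\alpha-1/6$. Apply 4.6 with $L=\lceil N^{1/(6\alpha)}\rceil$. Then $L^6=O(N^{1/\alpha})$ and $N'=\tilde O(N^{\alpha'/\alpha})$. By induction, $\lambda_{j-2}(N')=\tilde O(N^{1/\alpha})$. ∎

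## 5. Finite Quotients of Rigid Groups

We now construct small finite quotients and prove the main result. The maps $\pi_j$ play the role of the flows on Cayley graphs used in [15]. Random hashing of such flows appears in Ushakov's algorithms [20]. Here we use it to build permutation representations, together with the familiar device of isolating one vector of a finite set by repeated halving.

**Notation 5.1.** Fix maps $\pi_j$ as in 3.4. Write $\pi_j(g)(\sigma,i)$ for the coefficient of $\sigma\in G_j$ in the $i$-th coordinate of $\pi_j(g)$. Call a subset of $G_j$ *$n$-traced* if it lies on a path of length at most $n$ starting at $1$ in the Cayley graph.

For generators or inverse generators $x_1,\dots,x_l$ we have
$$\pi_j(x_1\cdots x_l)=\sum_{s=1}^l\overline{x_1\cdots x_{s-1}}\;\pi_j(x_s).$$
Hence there is an integer $c\ge1$ with the following property for all $j<d$ and $n\ge1$. If $Y\subseteq G_{j+1}$ is $n$-traced, then the union of the supports of the $\pi_j(y)$ with $y\in Y$ is $cn$-traced in $G_j$. Moreover, for $y,y'\in Y$ all coefficients of $\pi_j(y)$ and of $\pi_j(y)-\pi_j(y')$ have absolute value at most $cn$.

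**Definition 5.2.** Let $\Omega$ be a right $G_j$-set with base point $o$, let $p$ be a prime, and let $f_1,\dots,f_m:\Omega\to\mathbb F_p$ be functions, one for each coordinate of $\pi_j$. By the cocycle identity, the rule
$$(\omega,x)\,g=\Big(\omega\bar g,\;x+\sum_{\sigma,i}\pi_j(g)(\sigma,i)\,f_i(\omega\sigma)\Big)$$
defines a right action of $G_{j+1}$ on $\Omega\times\mathbb F_p$. We call it the *extension of $\Omega$ by $(f_i)$*. Its base point is $(o,0)$, again denoted by $o$.

Let $\Omega_0$ be a point, and let $\Omega_{j+1}$ be the extension of $\Omega_j$ by functions whose values are independent and uniformly distributed. Then $|\Omega_j|=p^j$. For $j\ge1$ the permutation group induced on $\Omega_j$ has order at most
$$p^{1+p+\dots+p^{j-1}}\le p^{2p^{j-1}}.$$

An element $y$ of a set $Y\subseteq G_j$ is *isolated in $Y$* if $oy\ne oy'$ in $\Omega_j$ for all $y'\in Y\smallsetminus\{y\}$.

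**Lemma 5.3.** *Let $Y\subseteq G_j$ be nonempty and $n$-traced. Let $c^jn\le\nu<p$ and $\kappa=1+\log(\nu+1)$. Then there is a $y\in Y$ which is isolated in $Y$ with probability at least $1-\nu\kappa^j/p$.*

*Proof.* The case $j=0$ is trivial. Assume the statement for $j$, and let $Y\subseteq G_{j+1}$ be $n$-traced with $c^{j+1}n\le\nu$.

We construct sets $Y=Y_0\supset Y_1\supset\cdots$, independently of the outcome of the random choices. Suppose $|Y_s|>1$. As $\pi_j$ is injective, there is an index $i_s$ for which
$$Z_s=\{\sigma\in G_j\mid y\mapsto\pi_j(y)(\sigma,i_s)\text{ is not constant on }Y_s\}$$
is nonempty. This set is $cn$-traced. Choose $\sigma_s\in Z_s$ by the induction hypothesis, and let $Y_{s+1}$ be a smallest nonempty level set of $y\mapsto\pi_j(y)(\sigma_s,i_s)$ on $Y_s$. Then $|Y_{s+1}|\le|Y_s|/2$. Since $|Y|\le\nu+1$, after at most $\kappa-1$ steps we reach a set $\{y\}$.

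With probability at least $1-(\kappa-1)\nu\kappa^j/p$, every $\sigma_s$ is isolated in $Z_s$. This event depends only on $\Omega_j$. Fix an $\Omega_j$ for which it occurs.

Let $y'\in Y_s\smallsetminus Y_{s+1}$. The difference of the last coordinates of $oy$ and $oy'$ in $\Omega_{j+1}$ is a linear form in the values $f_i(\omega)$. Both $y$ and $y'$ lie in $Y_s$, and $\sigma_s$ is isolated in $Z_s$. So the coefficient of $f_{i_s}(o\sigma_s)$ in this form equals
$$\pi_j(y)(\sigma_s,i_s)-\pi_j(y')(\sigma_s,i_s).$$
This integer is nonzero and has absolute value less than $p$. Hence $oy=oy'$ has probability at most $1/p$.

There are at most $\nu$ elements $y'$. So $y$ fails to be isolated with probability at most $(\kappa-1)\nu\kappa^j/p+\nu/p\le\nu\kappa^{j+1}/p$. ∎

**Corollary 5.4.** *For each $n\ge2$ there is a prime $p=\tilde O(n)$ with the following property. Let $1\ne w\in G$ with $|w|\le n$, and consider the integral linear form*
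$$\Lambda_w(f)=\sum_{\sigma,i}\pi_{d-1}(w)(\sigma,i)\,f_i(o\sigma)$$
*in the variables $f_i(\omega)$, $\omega\in\Omega_{d-1}$. With probability at least $1/2$, it has a nonzero coefficient of absolute value less than $p$.*

*Proof.* Put $\nu=c^dn$ and $\kappa=1+\log(\nu+1)$, and let $p$ be the least prime exceeding $2\nu\kappa^d$. As $\pi_{d-1}(w)\ne0$, some coordinate $i$ has nonempty support $Z$, and $Z$ is $cn$-traced. By 5.3, some $\sigma\in Z$ is isolated with probability at least $1/2$. In that case the coefficient of $f_i(o\sigma)$ is $\pi_{d-1}(w)(\sigma,i)$. ∎

**Main Theorem 5.5.** *Let $G$ be a finitely generated $d$-rigid group with $d\ge3$, for instance $S_{r,d}$ with $r\ge2$. There is a constant $C$ such that, for all large $n$,*
$$\frac{n^{\alpha(d)}}{(\log n)^C}\;\le\;\log\mathrm{RF}_G(n)\;\le\;n^{d-2}(\log n)^C.$$

*Proof.* We begin with the lower bound. Let $u\in\mathbb ZG_{d-1}$ realize $\lambda_{d-1}(N)$, and put $w=u*a_d$. Then $w\ne1$. In a quotient of $G$ of order at most $2^N$, the image of $A_d$ is a $G_{d-1}$-module of order at most $2^N$. So $w$ dies in every such quotient.

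By 4.2(a) and 4.7, $|w|$ is at most $N^{1/\alpha(d)}$ times a fixed power of $\log N$ for large $N$. Take $N=\lceil n^{\alpha(d)}(\log n)^{-C}\rceil$ with $C$ sufficiently large. Then $|w|\le n$ for all large $n$, whence $\mathrm{RF}_G(n)>2^N$.

For the upper bound, let $1\ne w\in G$ with $|w|\le n$. Choose $p$ and $\Omega_{d-1}=\Omega_{d-2}\times\mathbb F_p$ such that the conclusion of 5.4 holds. Linnik's theorem [13] provides a prime $\ell\equiv1\pmod p$ with $\log\ell=O(\log p)$. As $\ell>p$, the form $\Lambda_w$ is nonzero modulo $\ell$.

For a character $\psi$ from the additive group of $\mathbb F_p$ to $\mathbb F_\ell^\times$, let $U_\psi$ be the space of functions
$$\Omega_{d-2}\times\mathbb F_p\to\mathbb F_\ell,\qquad(\omega,x)\mapsto\varphi(\omega)\psi(x),$$
with $\varphi$ arbitrary. Each $U_\psi$ is $G$-invariant of dimension $p^{d-2}$. Their sum is the space of all functions $\Omega_{d-1}\to\mathbb F_\ell$. So for some $\psi$ there are $f_1,\dots,f_m\in U_\psi$ with $\Lambda_w(f)\ne0$.

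In the extension $\Omega_{d-1}\times\mathbb F_\ell$ by these functions, $w$ moves the base point. Every element of $G$ acts there as $(\omega,x)\mapsto(\omega\bar g,x+\varphi_g(\omega))$ with $\varphi_g\in U_\psi$. The induced permutation group therefore has order at most $p^{2p^{d-2}}\ell^{p^{d-2}}$. The logarithm of this number is $\tilde O(n^{d-2})$. ∎

**Corollary 5.6.** *The residual finiteness growth of $S_{r,d}$, $r\ge2$, is polynomially bounded if and only if $d\le2$. It is superexponential for $d\ge13$.*

*Proof.* For $d\le2$ the group is linear by [14], and [4] applies. The rest follows from 5.5, since $\alpha(d)>1$ for $d\ge13$. ∎

## 6. Application 1: Divisibility and Residual Girth

In this section we apply 5.5 to two related functions, studied for instance in [3, 4].

**Definition 6.1.** The *divisibility function* $\mathrm D_G(n)$ is the least integer such that each $g\ne1$ with $|g|\le n$ lies outside some subgroup of index at most $\mathrm D_G(n)$. The *residual girth* $\mathrm{RG}_G(n)$ is the least order of a quotient of $G$ into which the ball of radius $n$ injects.

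**Theorem 6.2.** *Let $G$ be as in 5.5. There is a constant $C$ such that, for all large $n$,*
$$\frac{n^{\alpha(d)}}{(\log n)^C}\le\mathrm D_G(n)\le n^{d-1}(\log n)^C,\qquad \frac{n^{\alpha(d)}}{(\log n)^C}\le\log\mathrm{RG}_G(n)\le n^{d}(\log n)^C.$$

*Proof.* Let $1\ne w\in G$ with $|w|\le n$, and let $\Omega_{d-1}$ satisfy the conclusion of 5.4. Some prime $\ell=O(\log n)$ does not divide the coefficient found there. So $w$ moves the base point of a suitable extension $\Omega_{d-1}\times\mathbb F_\ell$. The stabilizer of that point has index at most $p^{d-1}\ell=\tilde O(n^{d-1})$.

The core of a subgroup of index $m$ has index at most $m^m$. Hence $\mathrm D_G(n)\log\mathrm D_G(n)\ge\log\mathrm{RF}_G(n)$. As $\log\mathrm D_G(n)=O(\log n)$, the lower bound for $\mathrm D_G$ follows from 5.5.

Clearly $\mathrm{RG}_G\ge\mathrm{RF}_G$. For the upper bound, apply 5.4 with $2n$ in place of $n$. Each $w\ne1$ with $|w|\le2n$ moves the base point of $\Omega_d$ with probability at least $\frac12(1-1/p)\ge1/4$. There are $2^{O(n)}$ such elements. So, with positive probability, $O(n)$ independent copies of $\Omega_d$ detect all of them. By 5.2, the logarithm of the order of the group induced on their union is $O(np^{d-1}\log p)=\tilde O(n^d)$. ∎

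## 7. Application 2: Laws of Finite Solvable Groups

Thom [18] constructed a nontrivial word of length $O((\log m)^{9/2})$ which is a law in all solvable groups of order at most $m$. We consider the corresponding problem inside the variety of groups of derived length at most $d$.

**Definition 7.1.** Let $\mathrm L_d(m)$ be the least length of a word in two letters which is a law in all groups of derived length at most $d$ and order at most $m$, but not in all groups of derived length at most $d$.

**Theorem 7.2.** *Let $d\ge3$ and $\varepsilon>0$. For all large $m$,*
$$(\log m)^{\frac1{d-2}-\varepsilon}\;\le\;\mathrm L_d(m)\;\le\;(\log m)^{\frac1{\alpha(d)}+\varepsilon}.$$

*Proof.* A word qualifies in 7.1 exactly when it is nontrivial in $S_{2,d}$ and trivial in all quotients of $S_{2,d}$ of order at most $m$. So $\mathrm L_d(m)\le n$ if and only if $\mathrm{RF}_{S_{2,d}}(n)>m$. Now apply 5.5. ∎

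**Remark 7.3.** For $d\ge13$ these laws have length $o(\log m)$. This is impossible without a bound on the derived length. Indeed, the matrix $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and its transpose generate a free group. A nontrivial word of length $n$ in them has entries of absolute value at most $3^n$, so it remains nontrivial modulo $2^{2n+1}$. It therefore fails to be a law in a $2$-group of order $2^{O(n)}$.

**Question 7.4.** Does $\log\log\mathrm{RF}_{S_{r,d}}(n)/\log n$ converge, and to which value in $[\alpha(d),\,d-2]$? In particular, is the residual finiteness growth of $S_{2,3}$ subexponential?
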